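\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,longtable}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\title[One splitting ratio at a time]{Isometric embeddings of trees:
one splitting ratio at a time, and the coefficient $1.06$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that a tree with $t$ leaves has an isometric embedding under
the maximum norm in $1.06\log_2t+O(1)$ dimensions. The previous
coefficient, due to Chalmers, was $1.162832$, and no coefficient below
one is possible. The main step is a product construction which combines
embeddings designed for different splitting ratios at a bounded
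additive cost. It also shows that the largest dimension of a $t$-leaf
tree, divided by $\log_2t$, converges, and that the limit is determined
by the trees which split in the same ratio at every fork.
The results apply to the whole metric tree, with any positive edge
lengths.
\end{abstract}
\maketitle

\section{Introduction}

How much can the shape of a tree add to the number of coordinates
needed to represent it? For a finite tree $T$ with $t\ge2$ leaves, let
$D(T)$ be the least $m$ such that the path metric of $T$ embeds
isometrically into $\ell_\infty^m$. Fitzpatrick and Nowakowski
\cite{FN} established the leaf bound
\begin{equation}\label{eq:leaf}
 D(T)\ge\ceil{\log_2t}.
\end{equation}
Chalmers \cite[Theorem~1]{Chalmers} recently showed that it is an
equality for $t\le31$ and can be strict for $t=32$.

Upper bounds of the same order go back to Linial, London and Rabinovich
\cite[Theorem~5.3]{LLR}. Brigham, Chartrand, Dutton and Zhang
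\cite{BCDZ} obtained the coefficient $1.44042\ldots$ in front of
$\log_2t$ in 2005, and raised the problem of finding the optimal one.
In 2026, Chalmers \cite[Theorem~2]{Chalmers} proved
$D(T)\le\ceil{1.162832\log_2t}$ by a computer-assisted argument.
We remove more than three fifths of the gap between this coefficient
and the one in \eqref{eq:leaf}.

\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ such that every tree $T$ with
$t\ge2$ leaves satisfies
\[
 D(T)\le1.06\log_2t+C.
\]
The bound remains valid when the edges are replaced by intervals of
arbitrary positive lengths.
\end{theorem}

The \emph{splitting ratio} of a fork in a rooted binary tree is the
proportion of its leaves that lie in the smaller child. Chalmers
assigns to each branch an initial segment of the binary cube, and
controls the segment lengths by a single potential that must work for
every ratio. We assign a product of several sets instead. Each factor
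is responsible for a short range of ratios, has its own potential, and
is left untouched at all other forks. A tree therefore gains nothing by
varying its ratios from one fork to the next. A similar division of
labour is used in data compression, in the probability interval
partitioning of Marpe, Schwarz and Wiegand \cite{MSW}.

This reduction to one ratio loses nothing asymptotically. For
$0<p\le1/2$ and $z>1$, start with a root of weight $z$. Whenever a
vertex has weight $w>1$, give it two children of weights $(1-p)w$ and
$pw$. Attach one further leaf to the root and call the resulting
\emph{homogeneous tree} $H_p(z)$. When $(1-p)^2=p$, these are
Fibonacci trees.

\begin{theorem}\label{thm:homogeneous}
Let $\Delta(t)$ be the maximum of $D(T)$ over trees with at most $t$
leaves. Then $\Delta(t)/\log_2t$ converges, and
\[
 \lim_{t\to\infty}\frac{\Delta(t)}{\log_2t}
 =\sup_{0<p\le1/2}\gamma(p),
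 \qquad\text{where}\quad
 \gamma(p)=\liminf_{z\to\infty}\frac{D(H_p(z))}{\log_2z}.
\]
\end{theorem}

The limit lies between $1$ and $1.06$; we do not determine whether it
equals one. All the finite data used for Theorem~\ref{thm:universal}
are printed in Section~\ref{sec:universal} and can be checked with a
pocket calculator.

\section{Preliminaries}\label{sec:prelim}

We work with the orientation covers and interfaces of \cite{Chalmers}.
An \emph{$m$-cover} of $T$ is a list of $m$ orientations in which each
leaf-to-leaf path is directed at least once. The least such $m$ equals
$D(T)$, and it is also the isometric dimension of the full metric tree
for every choice of positive edge lengths
\cite[Proposition~3]{Chalmers}; the unweighted case is in
\cite{FN,BCDZ}. Covers survive subdivision of edges and contraction of
internal edges. For upper bounds it is therefore enough to treat trees
in which all degrees are one or three.

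\subsection{Interfaces and shapes}
A \emph{branch} is such a tree with one leaf singled out as its
attachment vertex; this vertex is no longer counted as a leaf. A branch
is either a single edge or a join $(B_0,B_1)$, formed by identifying the
attachment vertices of two branches and adding a new attachment edge.

Let $Q_m=\{0,1\}^m$. Given $m$ orientations of a branch, label each edge
by a word in $Q_m$, writing $0$ where it points away from the
attachment vertex. Let $a$ be the word of the attachment edge. To each
leaf associate the set of words agreeing with $a$ in all coordinates
that direct the whole path from the attachment vertex to that leaf.
The union of these sets is the \emph{interface}. It becomes a down-set
under the reflection taking $a$ to zero. We use three facts from
\cite[Lemma~4]{Chalmers}.
\begin{enumerate}
\item[(a)] All paths between a leaf of $B_0$ and a leaf of $B_1$ are
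covered exactly when the two interfaces are disjoint.
\item[(b)] Permuting and reversing orientations moves the interface by
any prescribed cube automorphism. An extra orientation directed away
from the attachment vertex appends a zero coordinate.
\item[(c)] If the interfaces of $B_0$ and $B_1$ are disjoint, that of
$(B_0,B_1)$ is the closure of their union under changing bits to those
of the new attachment word.
\end{enumerate}

A \emph{shape} is a nonempty down-set in a finite cube, with its
identically zero coordinates discarded. A \emph{copy} of a shape is its
image after padding with zero coordinates and applying a cube
automorphism. A shape $U\subseteq Q_m$ \emph{carries} a branch if some
$m$ orientations cover all pairs of its leaves and have interface
inside $U$.

\begin{lemma}\label{lem:carry}
Every shape carries the single edge. Suppose $U_0,U_1$ carry $B_0,B_1$.
A shape containing a copy of $U_0$ carries $B_0$, and a shape containing
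disjoint copies of $U_0$ and $U_1$ carries $(B_0,B_1)$.
If a shape in $Q_m$ carries a branch, the underlying tree has an
$(m+1)$-cover.
\end{lemma}
\begin{proof}
The single edge with word zero has interface $\{0\}$. The assertions
about copies follow from (a)--(c), using the word zero on the new
attachment edge. For the last one, add an orientation directed away
from the attachment vertex.
\end{proof}

\subsection{Packing initial segments}
Read words as binary integers and put $I_n=\{0,\ldots,n-1\}$. This is a
shape, and $I_{2^dn}=I_n\times Q_d$. Following Soloway, Triplett and
Zhao \cite{STZ}, sizes $a,b$ \emph{fit} when $I_{a+b}$ is a disjoint
union of copies of $I_a$ and $I_b$. By convention, zero fits every size.
The placements below are known from \cite{STZ} and
\cite[Section~5]{Chalmers}; we include the short proofs.

\begin{lemma}\label{lem:fit}
Let $a,b,c$ be nonnegative integers.
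\begin{enumerate}
\item If $2^k$ divides $a$ or $b$, and $|a-b|\le2^k$, then $a,b$ fit.
\item If $a+b+c=2^m$ and two of the three sizes fit, then any two fit.
\item If $a,b$ fit and $a+b\le2^m$, then $a+2^m,b$ fit.
\item If $a,b$ fit, then $2a,2b$ fit.
\item Each of $1,2,3,5$ fits every size.
\item For $a,b\ge1$, the shape $I_{a+3b}$ contains disjoint copies of
$I_a$ and $I_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cut $I_{a+b}$ according to the bit of value $2^k$.
The complement of $I_n$ in $Q_m$ is a copy of $I_{2^m-n}$. Thus in (2)
the cube is partitioned into copies of $I_a,I_b,I_c$, and an
automorphism moves any chosen part to the terminal position.
For (3), put the partition in the upper half of $Q_{m+1}$ and add the
lower half to its first part. For (4), multiply by $Q_1$.

For (5), fix $b\in\{1,2,3,5\}$ and induct on $a$. The cases $a\le b$
follow from (1) and (3). If $a>b$, let $q$ be the power of two with
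$q\le a<2q$. When $a+b\le2q$, apply (3) to $a-q,b$. Otherwise write
$a=2q-u$ and $c=4q-a-b=2q-v$, where $u,v\ge1$ and $u+v=b$. Either
$|u-v|\le1$, or $\{u,v\}=\{1,4\}$ and $q\ge4$. In both cases $a,c$ fit
by (1), so (2) applies.

For (6), take $b\le2^k<2b$ and let $M$ be the first multiple of $2^k$
with $M\ge a$. Then $\{M,\ldots,M+b-1\}$ is a copy of $I_b$ in
$I_{a+3b}\setminus I_a$.
\end{proof}

\section{A product construction}\label{sec:product}

We first describe a device for handling forks of approximately one
ratio. Take a finite set of \emph{states} $s$, each with a shape $U_s$
and a real \emph{height} $\tau(s)$. For an integer $d\ge0$, the
\emph{scaled state} $\sigma=(s,d)$ has shape $U_\sigma=U_s\times Q_d$
and height $\tau(\sigma)=\tau(s)+d$. A \emph{rule} for $s$ is a triple
$(\sigma;\sigma_0,\sigma_1)$ of scaled states such that $\sigma$ is a
scaling of $s$ and $U_\sigma$ contains disjoint copies of
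$U_{\sigma_0}$ and $U_{\sigma_1}$.

A \emph{scheme of cost $(x,y)$} consists of these data, with one rule
for each state, subject to
\begin{equation}\label{eq:cost}
 \tau(\sigma)\le\tau(\sigma_0)+x,\qquad
 \tau(\sigma)\le\tau(\sigma_1)+y
\end{equation}
for every rule. The numbers $x$ and $y$ are the amortized numbers of
coordinates spent on entering the larger and the smaller child.
The scheme \emph{serves $p$ with coefficient $\alpha$} if
\begin{equation}\label{eq:serve}
 x<\alpha\log_2\frac1{1-p},\qquad y<\alpha\log_2\frac1p.
\end{equation}

\begin{proposition}[Product construction]\label{prop:product}
Let $\alpha>1$, and suppose each $p\in(0,1/2]$ is served with
coefficient $\alpha$ by some scheme. Then there is a constant $C$ such
that $D(T)\le\alpha\log_2t+C$ for every tree $T$ with $t\ge2$ leaves.
\end{proposition}

No compatibility between the schemes is required. Each keeps a bounded
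number of coordinates to itself, and they all draw further coordinates
from one long initial segment. That segment also handles the very
unbalanced forks.

\begin{proof}
Choose $p_0\in(0,1/2)$ with $3p_0^{\alpha-1}\le1$. Condition
\eqref{eq:serve} is open in $p$, so finitely many schemes serve all of
$[p_0,1/2]$. Fix such a collection. A \emph{configuration} $c$ selects
one state from each of its schemes. Let $W_c$ be the product of the
selected shapes and $\tau_c$ the sum of their heights. Put
\[
 f(t)=t^\alpha-\frac t2,\qquad
 \eta=\frac{(1-p_0)^{1-\alpha}-1}{2}>0,\qquad
 K_c=K\,2^{-\tau_c}.
\]
Here $K$ is so large that $K_c\ge2$ and $\eta K_c\ge2^d$ for every
configuration $c$ and every exponent $d$ occurring in a rule.

Let $N(B,c)$ be the least $N$ for which $I_N\times W_c$ carries the
branch $B$. We prove, for all configurations simultaneously, that this
number exists and that
\begin{equation}\label{eq:invariant}
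 N(B,c)\le K_cf(t)\qquad\text{when $B$ has $t$ leaves.}
\end{equation}
For the single edge, $N(B,c)=1\le K_c/2$. Now let $B=(B_0,B_1)$, where
$B_i$ has $t_i$ leaves, $t_0\ge t_1$, and \eqref{eq:invariant} holds for
both children. Put $p=t_1/t$.

\smallskip\noindent\emph{Ratios below $p_0$.}
Use the same configuration for both children. Multiplying the packing
of Lemma~\ref{lem:fit}(6) by $W_c$ and applying Lemma~\ref{lem:carry}
gives
\[
 N(B,c)\le N(B_0,c)+3N(B_1,c)\le K_c\bigl(f(t_0)+3f(t_1)\bigr).
\]
This is at most $K_cf(t)$, because $t_0+3t_1\ge t$ and
$(1-p)^\alpha+3p^\alpha\le(1-p)+p=1$.

\smallskip\noindent\emph{Ratios at least $p_0$.}
Choose a scheme of the collection serving $p$. Let $s$ be its state in
$c$, with rule $((s,d);(s_0,d_0),(s_1,d_1))$. Obtain $c_i$ from $c$ by
replacing $s$ with $s_i$, and set
\[
 M=\max_{i=0,1}\ceil{2^{-d_i}N(B_i,c_i)}.
\]
Then $I_M\times Q_{d_i}\times W_{c_i}$ carries $B_i$. Multiplying the
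rule by $I_M$ and by the unchanged factors places disjoint copies of
these two shapes in $I_M\times Q_d\times W_c$. Hence
\begin{equation}\label{eq:step}
 N(B,c)\le2^dM\le2^d+\max_{i=0,1}2^{d-d_i}K_{c_i}f(t_i).
\end{equation}
By \eqref{eq:cost} and \eqref{eq:serve},
\[
 2^{d-d_i}K_{c_i}=K_c\,2^{\tau(s)+d-\tau(s_i)-d_i}
 \le K_c\,(t/t_i)^\alpha.
\]
Since $t_i\le(1-p_0)t$ for both children, we also have
\[
 (t/t_i)^\alpha f(t_i)=t^\alpha-\frac t2\,(t/t_i)^{\alpha-1}
 \le f(t)-\eta t.
\]
The right side of \eqref{eq:step} is therefore at most
$K_cf(t)+2^d-\eta K_c\le K_cf(t)$. This proves \eqref{eq:invariant}.

Finally, regard the tree as a branch by singling out a leaf, and fix
any configuration. By \eqref{eq:invariant}, the branch is carried by a
shape in a cube of dimension $\alpha\log_2t+O(1)$.
Lemma~\ref{lem:carry} completes the proof.
\end{proof}

\section{Homogeneous trees determine the coefficient}\label{sec:homogeneous}

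A cover of a single homogeneous tree can be turned into a scheme by
starting it afresh at each leaf.

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
The weighted leaves of $H_p(z)$ have weights in $(p,1]$ with sum $z$.
Their number is thus between $z$ and $z/p$. It follows from
\eqref{eq:leaf} that $\gamma(p)\ge1$, and the choice $z=p(t-1)$ gives
\[
 \liminf_{t\to\infty}\frac{\Delta(t)}{\log_2t}\ge\gamma(p)
 \qquad(0<p\le1/2).
\]

For the reverse inequality, let $\alpha>\beta>\sup_p\gamma(p)$ and fix
$p$. There is a $z>1$ for which $H_p(z)$ has an $m$-cover with
$m\le\beta\log_2z$. View the tree as a branch attached at its extra
leaf. Take its forks as states. A fork $v$ of weight $z_v$ receives
height $\beta\log_2z_v$, and its shape $U_v$ is the interface of the
branch headed by $v$, reflected to a down-set. By (a) and (c), $U_v$
contains disjoint copies of the interfaces of the two children of $v$.

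The rule for $v$ starts from the scaled state $(v,m)$. For a child $w$
that is a fork, use $(w,m)$. The height falls by
$\beta\log_2(z_v/z_w)$. For a child $w$ that is a leaf, use $(\rho,0)$,
where $\rho$ is the root. This is allowed because the product of the
interface of $w$ with $Q_m$ contains a copy of $Q_m$, and hence of
$U_\rho$. As $z_w\le1$, the height now falls by
\[
 \beta\log_2z_v+m-\beta\log_2z\le\beta\log_2(z_v/z_w).
\]
We have built a scheme of cost
$\bigl(\beta\log_2\frac1{1-p},\,\beta\log_2\frac1p\bigr)$, which serves
$p$ with coefficient $\alpha$. Proposition~\ref{prop:product} gives
$\limsup_t\Delta(t)/\log_2t\le\alpha$, as required.
\end{proof}

\section{The coefficient 1.06}\label{sec:universal}

From now on the coefficient is $1.06$. Put
\[
 X(p)=1.06\log_2\frac1{1-p},\qquad Y(p)=1.06\log_2\frac1p.
\]
We serve the ratios $p\ge0.076$ with eighteen explicit schemes and
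reach the smaller ratios by subdividing their rules.

Call a rule $(\sigma;\sigma_0,\sigma_1)$ \emph{divisible} if either the
copy of $U_{\sigma_0}$ in $U_\sigma$ can be taken to be a down-set, or
its three shapes are $I_{a+b},I_a,I_b$, in that order, with $b\le6$.
A scheme is divisible if all its rules are.

\begin{lemma}[Subdivision]\label{lem:subdivide}
If a divisible scheme has cost $(x,y)$ with $x\ge0$, then for every
integer $r\ge0$ there is a scheme of cost $(2^{-r}x,\,y+r)$.
\end{lemma}

\begin{lemma}\label{lem:schemes}
Every $p\in[0.076,0.5]$ is served by some scheme. For
$p\in[0.076,0.151]$, its cost can be taken to be $(2^{-e}x,\,y+e)$,
where $e\in\{0,1\}$, $x>0$, and $(x,y)$ is the cost of a divisible
scheme.
\end{lemma}

The two lemmas are proved in the subsections that follow. Together they
give the main bound.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Proposition~\ref{prop:product} and Lemma~\ref{lem:schemes}, it is
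enough to serve each $p\in(0,0.076)$. Put $q_0=p$ and
$q_{k+1}=q_k(2-q_k)$, and let $r$ be the first index with
$q_r\ge0.076$. Then $q_r<0.147$. Since $1-q_{k+1}=(1-q_k)^2$, we have
$X(p)=2^{-r}X(q_r)$. For $k<r$,
\[
 Y(q_k)-Y(q_{k+1})=1.06\log_2(2-q_k)>1.06\log_2 1.924>1,
\]
so $Y(p)>Y(q_r)+r$. Take the cost $(2^{-e}x,\,y+e)$ that
Lemma~\ref{lem:schemes} supplies for $q_r$. Lemma~\ref{lem:subdivide}
gives a scheme of cost $(2^{-e-r}x,\,y+e+r)$, and this serves $p$.
The statement about edge lengths follows from the description of $D(T)$
by covers in Section~\ref{sec:prelim}.
\end{proof}

\subsection{Subdividing a rule}
The idea is to treat $2^r$ consecutive small children as one group, as
in Golomb's run-length codes \cite{Golomb}.

\begin{proof}[Proof of Lemma~\ref{lem:subdivide}]
We may assume $r\ge1$. Consider a rule $(\sigma;\sigma_0,\sigma_1)$ with
shapes $U,A,B$. We construct shapes
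\[
 M_0=A\times Q_r,\quad M_1,\quad\ldots,\quad M_{2^r}=U\times Q_r
\]
such that $M_k$ contains disjoint copies of $M_{k-1}$ and $B$.
If the copy of $A$ is a down-set, identify $A$ with it and take
$M_k=(A\times Q_r)\cup(U\times I_k)$. Then
$M_k\setminus M_{k-1}=(U\setminus A)\times\{k-1\}$ contains a copy
of $B$. In the other case take $M_k=I_{2^ra+kb}$.
Lemma~\ref{lem:fit}(5) gives the packing for $b\in\{1,2,3,5\}$.
For $b\in\{4,6\}$ all sizes are even, and we use
Lemma~\ref{lem:fit}(4) as well.

The ends of the chain are the shapes of $\sigma_0$ and $\sigma$ scaled
by $r$ further coordinates, with heights $\tau(\sigma_0)+r$ and
$\tau(\sigma)+r$. Make each intermediate $M_k$ a new state of height
\[
 \tau(\sigma)+r-(1-2^{-r}k)\,x,
\]
and replace the old rule by the rules $(M_k;M_{k-1},\sigma_1)$ for
$1\le k\le2^r$. From $M_k$ to $M_{k-1}$ the height falls by at most
$2^{-r}x$; for $k=1$ this uses the first inequality of \eqref{eq:cost}.
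For $k\ge1$, the height of $M_k$ is at most
$\tau(\sigma)+r\le\tau(\sigma_1)+y+r$. Doing this for every rule gives
the required scheme.
\end{proof}

\subsection{Auxiliary shapes}
Most of our states are initial segments. We also use the six shapes in
Table~\ref{tab:shapes}, named by their sizes with a superscript. Each is
obtained by deleting the first piece from the indicated segment.

\begin{table}[ht]
\centering
\caption{The auxiliary shapes. In the last line $v\in\{2,4,8\}$.}
\label{tab:shapes}
\begin{tabular}{lllll}
Shape & Segment & First piece & Second piece & Remainder\\\hline
$14^*$ & $I_{21}$ & $\{9,\ldots,15\}$ & $\{16,\ldots,20\}$ & $I_9$\\
$15^*$ & $I_{21}$ & $\{5,7,9,11,13,15\}$ & $\{1,3,17,19\}$ & $I_{11}$\\
$15^\circ$ & $I_{19}$ & $\{12,\ldots,15\}$ & $\{16,17,18\}$ & $I_{12}$\\
$(23+v)^*$ & $I_{32+v}$ & $\{23,\ldots,31\}$ & $\{16,\ldots,22\}$ & $I_{16+v}$
\end{tabular}
\end{table}

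Every piece is an initial or terminal segment of a subcube, hence a
copy of an initial segment. Deleting the first piece leaves a down-set.
Deleting the second leaves another down-set, which is a copy of the
listed remainder. Each line therefore provides two divisible rules.
For the first line we write them as $21=14^*+7$ and $14^*=9+5$.

\subsection{The eighteen schemes}
Table~\ref{tab:schemes} is read as follows. An unadorned integer
$n=2^dn'$, with $n'$ odd, is the state $I_{n'}$ scaled by $d$ coordinates;
its shape is $I_n$. An entry $n=a+b\,[g]$ gives the rule $(n;a,b)$ and
the height
\[
 \tau(n)=\floor{\log_2n}+g/P.
\]
The heights of the other scalings follow from $\tau(2n)=\tau(n)+1$.
An auxiliary shape is a separate state, whose height is computed from
its size by the same formula. The triple $(P;i,j)$ records the
denominator $P$ and the cost $(i/P,j/P)$. Where two triples are listed,
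the same rules carry two height functions, and each bracket gives the
two values of $g$ in the corresponding order.

\begingroup
\small
\renewcommand{\arraystretch}{1.25}
\relpenalty=10000 \binoppenalty=10000
\begin{longtable}{r>{\raggedright\arraybackslash}p{1.9cm}>{\raggedright\arraybackslash}p{11.2cm}}
\caption{Rules and heights.}\label{tab:schemes}\\
No. & $(P;i,j)$ & Rules\\\hline
\endfirsthead
No. & $(P;i,j)$ & Rules\\\hline
\endhead
1 & $(1;1,1)$ & $2=1+1\,[0]$\\\hline
2 & $(25;24,28)$ &
$16=9+7\,[0]$, $9=5+4\,[1]$, $19=10+9\,[4]$, $40=21+19\,[7]$,
$21=11+10\,[10]$, $44=23+21\,[13]$, $23=12+11\,[16]$,
$48=25+23\,[19]$, $25=13+12\,[20]$, $13=7+6\,[21]$,
$7=4+3\,[22]$\\\hline
3 & $(7;6,9)$\newline$(12;11,14)$ &
$16=9+7\,[0,0]$, $9=5+4\,[1,2]$, $20=11+9\,[2,4]$, $11=6+5\,[3,6]$,
$24=13+11\,[4,8]$, $13=7+6\,[5,9]$, $7=4+3\,[6,10]$\\\hline
4 & $(10;8,13)$\newline$(7;6,9)$ &
$64=37+27\,[0,0]$, $9=5+4\,[1,1]$, $37=21+16\,[2,1]$, $5=3+2\,[3,2]$,
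$21=12+9\,[4,2]$, $11=6+5\,[4,3]$, $12=7+5\,[6,4]$,
$27=16+11\,[7,5]$, $7=4+3\,[8,5]$\\\hline
5 & $(25;19,34)$ &
$32=19+13\,[0]$, $9=5+4\,[3]$, $19=11+8\,[6]$, $5=3+2\,[9]$,
$22=13+9\,[12]$, $48=29+19\,[15]$, $13=8+5\,[18]$,
$29=18+11\,[21]$\\\hline
6 & $(3;2,5)$\newline$(7;5,10)$ &
$8=5+3\,[0,0]$, $37=24+13\,[1,1]$, $19=12+7\,[1,1]$, $5=3+2\,[1,2]$,
$21=13+8\,[1,3]$, $48=29+19\,[2,4]$, $13=8+5\,[2,5]$,
$7=4+3\,[2,5]$, $58=37+21\,[3,6]$\\\hline
7 & $(5;3,8)$\newline$(4;3,6)$ &
$32=21+11\,[0,0]$, $9=6+3\,[1,0]$, $20=13+7\,[1,1]$,
$21=14^*+7\,[2,1]$, $11=7+4\,[2,2]$, $3=2+1\,[3,2]$,
$13=8+5\,[3,2]$, $14=9+5\,[4,3]$, $14^*=9+5\,[4,3]$\\\hline
8 & $(2;1,4)$\newline$(7;4,12)$ &
$16=11+5\,[0,0]$, $17=12+5\,[1,0]$, $9=6+3\,[1,1]$, $19=13+6\,[1,2]$,
$10=7+3\,[1,2]$, $11=7+4\,[1,3]$, $24=17+7\,[2,4]$,
$13=9+4\,[2,5]$, $28=19+9\,[2,6]$\\\hline
9 & $(6;3,11)$ &
$16=11+5\,[0]$, $17=12+5\,[1]$, $10=7+3\,[2]$, $11=8+3\,[3]$,
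$24=17+7\,[4]$, $7=5+2\,[5]$\\\hline
10 & $(21;10,41)$ &
$32=23+9\,[0]$, $34=25^*+9\,[2]$, $18=13+5\,[4]$, $19=14+5\,[5]$,
$40=29+11\,[7]$, $21=15^*+6\,[8]$, $11=8+3\,[10]$, $23=17+6\,[11]$,
$24=17+7\,[12]$, $25^*=18+7\,[13]$, $26=19+7\,[15]$, $7=5+2\,[17]$,
$29=21+8\,[18]$, $15^*=11+4\,[19]$\\\hline
11 & $(7;3,14)$ &
$4=3+1\,[0]$, $36=27^*+9\,[1]$, $20=15+5\,[2]$, $11=8+3\,[3]$,
$12=9+3\,[4]$, $27^*=20+7\,[5]$, $7=5+2\,[5]$, $15=11+4\,[6]$\\\hline
12 & $(3;1,7)$\newline$(2;1,4)$ &
$4=3+1\,[0,0]$, $36=27^*+9\,[0,1]$, $19=15^\circ+4\,[1,0]$,
$40=31^*+9\,[1,1]$, $24=19+5\,[2,1]$, $27^*=20+7\,[2,2]$,
$7=5+2\,[2,2]$, $15^\circ=12+3\,[3,1]$, $31^*=24+7\,[3,2]$\\\hline
13 & $(10;3,25)$\newline$(9;3,22)$ &
$16=13+3\,[0,0]$, $17=14+3\,[1,0]$, $9=7+2\,[1,1]$,
$19=15^\circ+4\,[2,1]$, $39=32+7\,[3,2]$, $5=4+1\,[3,3]$,
$21=17+4\,[4,3]$, $23=19+4\,[5,4]$, $48=39+9\,[6,5]$,
$26=21+5\,[7,6]$, $28=23+5\,[8,7]$, $15^\circ=12+3\,[9,7]$\\\hline
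14 & $(11;3,29)$ &
$32=27+5\,[0]$, $133=112+21\,[1]$, $35=29+6\,[2]$, $19=16+3\,[3]$,
$160=133+27\,[4]$, $42=35+7\,[5]$, $23=19+4\,[6]$, $6=5+1\,[7]$,
$27=21+6\,[8]$, $28=23+5\,[9]$, $29=24+5\,[10]$\\\hline
15 & $(4;1,11)$\newline$(2;1,5)$ &
$32=27+5\,[0,0]$, $19=16+3\,[1,0]$, $5=4+1\,[1,1]$, $23=19+4\,[2,0]$,
$6=5+1\,[2,1]$, $27=23+4\,[3,1]$\\\hline
16 & $(9;2,27)$\newline$(8;2,23)$ &
$32=27+5\,[0,0]$, $34=29+5\,[1,1]$, $36=31+5\,[2,1]$,
$20=17+3\,[3,3]$, $21=18+3\,[4,3]$, $23=20+3\,[5,4]$, $6=5+1\,[5,5]$,
$25=21+4\,[6,5]$, $27=23+4\,[7,6]$, $29=25+4\,[8,7]$,
$31=27+4\,[9,7]$\\\hline
17 & $(10;2,31)$ &
$8=7+1\,[0]$, $35=30+5\,[1]$, $37=32+5\,[2]$, $40=35+5\,[3]$,
$42=37+5\,[4]$, $23=20+3\,[5]$, $24=21+3\,[6]$, $26=23+3\,[7]$,
$7=6+1\,[8]$, $15=13+2\,[9]$\\\hline
18 & $(29;4,105)$ &
$32=29+3\,[0]$, $33=30+3\,[1]$, $35=32+3\,[2]$, $36=33+3\,[5]$,
$38=35+3\,[6]$, $10=9+1\,[9]$, $21=19+2\,[10]$, $11=10+1\,[13]$,
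$23=21+2\,[14]$, $12=11+1\,[17]$, $25=23+2\,[18]$, $53=48+5\,[21]$,
$55=50+5\,[22]$, $58=53+5\,[25]$, $60=55+5\,[26]$\\\hline
\end{longtable}
\endgroup

\begin{proof}[Proof of Lemma~\ref{lem:schemes}]
We check the packings, the costs and the ratios served.

\smallskip\noindent\emph{Packings.}
In each scheme, every state on the right of a rule occurs, up to
scaling, on the left of a rule. The rules containing an auxiliary shape
come from Table~\ref{tab:shapes}. In every other rule $a,b$ must fit.
Fourteen of the pairs are the first two entries of the triples
\[
\begin{gathered}
 (11,9,12),\ (12,7,13),\ (13,6,13),\ (13,7,12),\ (13,9,10),\\
 (13,11,8),\ (21,19,24),\ (23,21,20),\ (24,13,27),\ (25,23,16),\\
 (29,6,29),\ (29,11,24),\ (29,19,16),\ (112,21,123).
\end{gathered}
\]
Each triple sums to a power of two and contains a pair satisfying
Lemma~\ref{lem:fit}(1), so part (2) applies. For the remaining pairs,
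repeatedly remove the leading binary digit of the larger size, as
permitted by part (3), until a zero appears or part (1) or (5) applies.
For instance, $(133,27)$ reduces to $(5,27)$, and $(23,9)$ reduces
through $(7,9)$ to $(7,1)$.

Schemes 11--13 and 15--18 are divisible. Indeed, their rules either
come from Table~\ref{tab:shapes} or have $b\le6$, except for $39=32+7$
and $48=39+9$. In these two, $I_n\setminus I_a$ is itself a copy of
$I_b$.

\smallskip\noindent\emph{Costs.}
Condition \eqref{eq:cost} consists of the integer inequalities
\[
 P\tau(n)\le P\tau(a)+i,\qquad P\tau(n)\le P\tau(b)+j,
\]
which hold for every entry by substitution. For example, the rule
$17=12+5$ in scheme 9 has $6\tau(17)=25$, $6\tau(12)=22$ and
$6\tau(5)=14$, and indeed $25\le22+3$ and $25\le14+11$.

\smallskip\noindent\emph{Ratios served.}
Suppose one list of rules has costs $(x_1,y_1)$ and $(x_2,y_2)$, with
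$x_1<x_2$ and $y_1>y_2$. Convex combinations of the two height functions
realize every cost on the segment joining them. Let $ux+vy=w$ be the
line through this segment, with $u,v>0$. Some point of the segment
serves $p$ whenever
\begin{equation}\label{eq:segment}
 X(p)>x_1,\qquad Y(p)>y_2,\qquad uX(p)+vY(p)>w.
\end{equation}
If there is only one cost, we write it as $(x_1,y_2)$ and omit the third
condition.

Table~\ref{tab:ranges} verifies \eqref{eq:segment} on intervals
$[p^-,p^+]$. A prime indicates that Lemma~\ref{lem:subdivide} has been
applied with $r=1$, so that each cost $(x,y)$ is replaced by
$(x/2,\,y+1)$. Since $X$ increases and $Y$ decreases, the first two
conditions need only be tested at $p^-$ and $p^+$, respectively.
The function $uX+vY$ is convex with its minimum at $v/(u+v)$. This point
lies outside the interval in each case, so the minimum over the
interval, shown in the last column, is the value at the nearer
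endpoint.

The intervals cover $[0.076,0.5]$, and those covering $[0.076,0.151]$
use only the divisible schemes 11--13 and 15--18.
\end{proof}

\begin{table}[ht]
\centering
\small
\caption{The ratios served. Function values are rounded down.}
\label{tab:ranges}
\begin{tabular}{lll|ll|ll|lr}
No. & $p^-$ & $p^+$ & $x_1$ & $X(p^-)$ & $y_2$ & $Y(p^+)$ & Line & Min.\\\hline
$1$   & .48   & .5    & $1$     & 1.00002 & $1$      & 1.06000 & &\\
$2$   & .4663 & .48   & $24/25$ & 0.96025 & $28/25$  & 1.12242 & &\\
$3$   & .43   & .4663 & $6/7$   & 0.85962 & $7/6$    & 1.16670 & $2x+y=3$ & 3.009\\
$4$   & .41   & .43   & $4/5$   & 0.80688 & $9/7$    & 1.29064 & $x+4y=6$ & 6.022\\
$5$   & .392  & .41   & $19/25$ & 0.76092 & $34/25$  & 1.36348 & &\\
$6$   & .365  & .392  & $2/3$   & 0.69448 & $10/7$   & 1.43213 & $5x+y=5$ & 5.013\\
$7$   & .325  & .365  & $3/5$   & 0.60106 & $3/2$    & 1.54127 & $2x+3y=6$ & 6.012\\
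$8$   & .3    & .325  & $1/2$   & 0.54544 & $12/7$   & 1.71877 & $4x+y=4$ & 4.022\\
$9$   & .2789 & .3    & $1/2$   & 0.50003 & $11/6$   & 1.84118 & &\\
$10$  & .27   & .2789 & $10/21$ & 0.48127 & $41/21$  & 1.95271 & &\\
$11$  & .245  & .27   & $3/7$   & 0.42977 & $2$      & 2.00230 & &\\
$12$  & .196  & .245  & $1/3$   & 0.33361 & $2$      & 2.15089 & $2x+y=3$ & 3.010\\
$13$  & .1782 & .196  & $3/10$  & 0.30012 & $22/9$   & 2.49213 & $5x+3y=9$ & 9.144\\
$14$  & .168  & .1782 & $3/11$  & 0.28126 & $29/11$  & 2.63773 & &\\
$15$  & .151  & .168  & $1/4$   & 0.25033 & $5/2$    & 2.72787 & $x+y=3$ & 3.009\\
$16$  & .14   & .151  & $2/9$   & 0.23064 & $23/8$   & 2.89102 & $9x+2y=8$ & 8.035\\
$11'$ & .131  & .14   & $3/14$  & 0.21472 & $3$      & 3.00669 & &\\
$17$  & .124  & .131  & $1/5$   & 0.20245 & $31/10$  & 3.10830 & &\\
$12'$ & .104  & .124  & $1/6$   & 0.16793 & $3$      & 3.19228 & $4x+y=4$ & 4.002\\
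$13'$ & .0935 & .104  & $3/20$  & 0.15011 & $31/9$   & 3.46126 & $10x+3y=12$ & 12.063\\
$18$  & .087  & .0935 & $4/29$  & 0.13919 & $105/29$ & 3.62402 & &\\
$15'$ & .079  & .087  & $1/8$   & 0.12585 & $7/2$    & 3.73421 & $2x+y=4$ & 4.012\\
$16'$ & .076  & .079  & $1/9$   & 0.12087 & $31/8$   & 3.88172 & $9x+y=5$ & 5.014
\end{tabular}
\end{table}

\section{Closing remarks}\label{sec:closing}

The optimal asymptotic coefficient is at most $1.06$, and homogeneous
trees suffice to determine it. We have not estimated the additive
constant, so for small trees the bound of \cite{Chalmers} remains the
one to use.

The value $1.06$ comes from the particular schemes in
Table~\ref{tab:schemes}, and we do not claim that it is optimal. By the
proof of Theorem~\ref{thm:homogeneous}, every coefficient above the true
one can be certified by a finite list of schemes.

Two questions raised in \cite{Chalmers} remain open: whether
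$D(T)\le(1+o(1))\log_2t$, and whether $D(T)-\log_2t$ is even bounded.
The first is now equivalent to asking whether $\gamma(p)=1$ for every
$p$. A single ratio with $\gamma(p)>1$ would answer both in the negative.
Is $\gamma(p)=1$ for the Fibonacci trees?

\end{document}
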